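\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\let\ge\geqslant
\def\Z{\mathbb Z}
\def\St{\operatorname{St}}
\def\diam{\operatorname{diam}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\ \ }

\begin{document}

\title[A short proof of acylindricity on extension graphs]
{A short proof of the acylindricity of the action of \\
right-angled Artin groups on extension graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lee proved that, when a right-angled Artin group acts on its extension graph,
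the $r$-quasi-stabilizer of two distant vertices lies in a cyclic group
and has size at most linear in $r$.
We give a short proof of their theorem.
Its main step is that any two elements of the quasi-stabilizer commute,
because they act as shifts on the same finite chain of halfspaces.
The constants improve as well:
distance $5r+7$ between the two vertices suffices for every defining graph.
Along the way we double their lower bound for the minimal asymptotic translation length.

\medskip\noindent
{\em Keywords\/}:
Right-angled Artin groups, extension graphs, acylindrical actions,
halfspaces, translation lengths.\\
{\em 2020 Mathematics Subject Classification\/}: Primary 20F36; Secondary 20F65
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph on the vertex set $V(\Gamma)$.
Its \emph{right-angled Artin group} is
$$
A(\Gamma)=\langle\, V(\Gamma)\mid uv=vu\ \mbox{whenever $u$ and $v$ are adjacent}\,\rangle .
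$$
The \emph{extension graph} $\Gamma^e$ of Kim and Koberda~\cite{KK13}
has as vertices the conjugates in $A(\Gamma)$ of the generators,
two distinct conjugates being joined when they commute.
Conjugation, written $g\cdot x=gxg^{-1}$,
preserves the graph metric $d$ of $\Gamma^e$.

We assume from now on that $\Gamma$ has $V\ge 4$ vertices
and that $\Gamma$ and its complement $\bar\Gamma$ are connected.
These are exactly the graphs for which $\Gamma^e$ is connected
and unbounded~\cite{KK13}.

\begin{definition}[acylindrical action]
For $r>0$, the \emph{$r$-quasi-stabilizer} of two vertices $x,y$ of $\Gamma^e$ is
$$
\xi(x,y;r)=\{g\in A(\Gamma): d(x,g\cdot x)\le r,\ d(y,g\cdot y)\le r\}.
$$
Given functions $R$ and $N$ of $r$, we call the action \emph{$(R,N)$-acylindrical}
if $d(x,y)\ge R(r)$ implies $|\xi(x,y;r)|\le N(r)$.
\end{definition}

Kim and Koberda~\cite[Theorem 30]{KK14} established acylindricity
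with a function $N$ that grows exponentially.
Lee and Lee made it linear and described the quasi-stabilizers.

\begin{theorem}[{\cite[Theorem A]{LL22}}]\label{thm:LL}
Put $D=\diam(\Gamma)$. For $r\ge1$, one can take
$$
R=D(2V+7)(r+1)+10D,\qquad N=2(V-2)r-1 .
$$
If $d(x,y)\ge R$ and $\xi(x,y;r)\ne\{1\}$, then for some loxodromic $g$
and some $1\le k\le (V-2)r-1$ we have $\xi(x,y;r)\subset\{g^n:|n|\le k\}$,
and the $\langle g\rangle$-orbits of $x$ and $y$ are
at Hausdorff distance at most $D(2r+7)$.
\end{theorem}

Their proof develops the lattice theory of the prefix order, cyclic conjugations,
star length and prefixes of powers,
and it relies on an earlier uniqueness theorem for quasi-roots.
The proof given here needs none of these.
It uses only four classical facts about words and hyperplanes,
which are stated in \S\ref{sec:half}, and it yields the following.
Here and below,
$$
m=\lfloor V/2\rfloor-1,\qquad\mbox{so that}\quad 1\le m\le (V-2)/2 .
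$$

\medskip\noindent
\textbf{Theorem A} (Theorem~\ref{thm:main})\ \
\emph{
Let $r>0$, and let $x,y$ be vertices of\/ $\Gamma^e$ with $d(x,y)\ge 5r+7$.
Unless $\xi(x,y;r)=\{1\}$, there is a loxodromic $g\in A(\Gamma)$ for which
\begin{enumerate}
\item $\xi(x,y;r)\subset\{g^n:|n|\le k\}$ for some integer $1\le k\le mr$;
\item the $\langle g\rangle$-orbits of $x$ and $y$ are
at Hausdorff distance at most $r+2$.
\end{enumerate}
Thus the action is $(5r+7,\,2mr+1)$-acylindrical.
}

\medskip
Theorem A contains Theorem~\ref{thm:LL}.
Indeed, $5r+7\le D(2V+7)(r+1)+10D$ and $r+2\le D(2r+7)$,
while for $r\ge 1$ we have $mr\le (V-2)r-1$ and hence $2mr+1\le 2(V-2)r-1$.
For $r<1$ the quasi-stabilizer is trivial, by Corollary~\ref{cor:orbit}(ii).
Note that neither the distance $5r+7$ nor the bound in (ii) involves $\Gamma$.

\begin{definition}[translation length]
The \emph{asymptotic translation length} of $g\in A(\Gamma)$ is
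$\tau(g)=\lim_{n\to\infty}d(x,g^n\cdot x)/n$, for any vertex $x$.
We call $g$ \emph{loxodromic} when $\tau(g)>0$,
and write $\mathcal L(\Gamma)$ for the infimum of $\tau$ over the loxodromic elements.
\end{definition}

The function $\tau$ is constant on conjugacy classes,
and the triangle inequality gives
\begin{equation}\label{eq:tau}
|n|\,\tau(g)=\tau(g^n)\le d(x,g^n\cdot x)\qquad(n\in\Z).
\end{equation}
The values of $\tau$ are rational, by Baik, Seo and Shin~\cite{BSS21};
see also Genevois~\cite{Gen22}.
The bound $\mathcal L(\Gamma)\ge 1/(2V^2)$ comes from~\cite{KK14},
and $\mathcal L(\Gamma)\ge 1/(V-2)$ is Theorem B of~\cite{LL22}.
The estimate for $k$ in Theorem A is a consequence of the following improvement.

\medskip\noindent
\textbf{Theorem B} (Theorem~\ref{thm:tl})\ \
\emph{We have $\mathcal L(\Gamma)\ge 1/m\ge 2/(V-2)$.}

\medskip
Lee and Lee~\cite[Theorem B]{LL23} showed that
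$\mathcal L(\Gamma)\le 2/(\diam(\bar\Gamma)-2)$ when $\diam(\bar\Gamma)\ge3$.
So the bound $1/m$ is attained when $\bar\Gamma$ is a path and $V$ is odd.

We now outline the proof and indicate where its ingredients come from.

\subsection{Idea for the acylindricity}
Suppose that two automorphisms of a tree move the ends of a long segment only slightly.
Then each slides the middle of the segment along itself,
so their commutator fixes the middle.
This observation is classical.
For its use in acylindricity questions, see Minasyan and Osin~\cite{MO15}
and, in quasi-trees, Bestvina, Bromberg and Fujiwara~\cite{BBF15}.

The graph $\Gamma^e$ is not a tree,
but the halfspaces of $A(\Gamma)$ with a given label behave like the oriented edges of one.
Fioravanti~\cite[\S4]{Fio23} used these trees to relate almost-stabilizers of arcs to centralizers.
We show that the observation still applies
when displacement is measured in $\Gamma^e$ rather than in the tree,
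and that one fixed halfspace is enough to make the commutator trivial.

\subsection{Halfspaces}
In \S\ref{sec:half} each halfspace $H$ is assigned a vertex $\pi(H)$ of $\Gamma^e$,
and we show that a path in $\Gamma^e$ cannot cross $H$ without coming close to $\pi(H)$.
This is a form of the separation property that makes
extension graphs~\cite{KK13} and contact graphs~\cite{Hag14} quasi-trees.

\subsection{Skewered halfspaces}
In \S\ref{sec:skew} we show that an element $g\ne1$ maps some halfspace $H$
properly into itself, and that a vertex which $g$ moves slightly
is close to the orbit of $\pi(H)$.
Part (ii) of Theorem A and the criterion for a commutator to be trivial both come from this.

\subsection{Asymptotic translation length}
Theorem B is proved in \S\ref{sec:tl}
by finding strongly separated hyperplanes, in the sense of Behrstock and Charney~\cite{BC12},
along an axis.
That labels spread by one edge of $\bar\Gamma$ per period
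is also the mechanism of~\cite[\S5]{LL22}.
The factor $2$ is gained by starting from the center of a spanning tree.

\subsection{Proof of the acylindricity}
Theorem A is proved in \S\ref{sec:acyl}.
The fact that a quasi-stabilizer nearly preserves the set of separating hyperplanes
is familiar from Genevois's work on cube complexes~\cite{Gen19},
where it is used for counting.
Here we use the order on that set instead.

\subsection{Conventions and notations}
We write $G=A(\Gamma)$.
The set $\St(v)$ consists of $v\in V(\Gamma)$ and its neighbors in $\Gamma$,
and $\bar\Gamma[S]$ is the subgraph of $\bar\Gamma$ induced by $S\subset V(\Gamma)$.
Each vertex $z$ of $\Gamma^e$ is conjugate to only one generator,
as one sees in the abelianization.
This generator is the \emph{label} $\lambda(z)$.
The right action $x^g=g^{-1}\cdot x$ used in~\cite{KK14,LL22}
has the same quasi-stabilizers, orbits and translation lengths as ours.

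\section{Halfspaces}\label{sec:half}

Let $X$ be the Cayley graph of $G$, in which the edge $\{a,av\}$ has label $v\in V(\Gamma)$.
The group acts on $X$ by left multiplication.
A \emph{square} is a $4$-cycle $(a,au,auv,av)$ with $u$ and $v$ adjacent in $\Gamma$.
A \emph{hyperplane} is a class of edges
under the equivalence relation generated by being opposite in a square.

We use the following standard facts.
The first two are in Servatius~\cite{Ser89}.
The last two hold in every CAT(0) cube complex (Sageev~\cite{Sag95}),
and $X$ is the $1$-skeleton of one (Charney and Davis~\cite{CD95}).

\begin{itemize}
\item[(F1)] The centralizer of $v\in V(\Gamma)$ is $\langle\St(v)\rangle$.
\item[(F2)] A word that does not label a geodesic of $X$ has a subword $v^{\pm1}w'v^{\mp1}$,
where $v\in V(\Gamma)$ and $w'$ is a word in the neighbors of $v$ and their inverses.
\item[(F3)] Deleting the edges of a hyperplane leaves two components,
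and each deleted edge joins them.
Their vertex sets are called \emph{halfspaces}.
A geodesic has at most one edge in each hyperplane.
\item[(F4)] If each halfspace of one hyperplane meets each halfspace of another,
then the two hyperplanes contain adjacent sides of a square.
\end{itemize}

\begin{definition}[label, projection]
Let $H$ be a halfspace, and let $\{a,av\}$ be an edge of its hyperplane,
with $v\in V(\Gamma)$.
The \emph{label} of $H$ is $\lambda(H)=v$,
and its \emph{projection} is the vertex $\pi(H)=a\cdot v$ of $\Gamma^e$.
\end{definition}

Opposite sides of a square give the same $v$ and the same $a\cdot v$,
so these are well defined.
Clearly $\lambda(gH)=\lambda(H)$ and $\pi(gH)=g\cdot\pi(H)$.

We say that $H$ \emph{cuts} a set $Y\subset G$ if $Y$ meets both $H$ and $G\setminus H$,
and that $H$ \emph{separates} $a$ from $b$ if it cuts $\{a,b\}$.
Only finitely many halfspaces separate $a$ from $b$,
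since a fixed path from $a$ to $b$ has an edge in the hyperplane of each.

\begin{lemma}\label{lem:nest}
Let $H$ and $K$ be halfspaces whose labels are equal or non-adjacent in $\Gamma$.
If $H\cap K\ne\emptyset$ and $H\cup K\ne G$, then $H\subset K$ or $K\subset H$.
\end{lemma}

\begin{proof}
Otherwise (F4) applies, and the labels are adjacent.
\end{proof}

For a vertex $z$ of $\Gamma^e$, put
$$
C(z)=\{a\in G: z=a\cdot\lambda(z)\}.
$$
This is a left coset of $\langle\St(\lambda(z))\rangle$ by (F1), and $C(g\cdot z)=gC(z)$.

\begin{lemma}\label{lem:cut}
Let $H$ be a halfspace, and let $x,y,z$ be vertices of\/ $\Gamma^e$.
\begin{enumerate}
\item If $H$ cuts $C(z)$, then $\lambda(H)\in\St(\lambda(z))$ and $d(\pi(H),z)\le1$.
\item If $H$ separates $a\in C(x)$ from $b\in C(y)$,
then every path in $\Gamma^e$ from $x$ to $y$ has a vertex $z'$ such that $H$ cuts $C(z')$.
In particular, $\pi(H)$ is within distance $1$ of each geodesic from $x$ to $y$.
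\end{enumerate}
\end{lemma}

\begin{proof}
(i)\ \ Let $u=\lambda(z)$.
Any two elements of $C(z)$ are joined by a path in $C(z)$ with labels in $\St(u)$.
So the hyperplane of $H$ has an edge $\{c,cv\}$ with $c\in C(z)$ and $v\in\St(u)$.
Then $\lambda(H)=v$, and $\pi(H)=c\cdot v$ commutes with $z=c\cdot u$.

\smallskip
(ii)\ \ We first show that $C(z_1)\cap C(z_2)\ne\emptyset$ for adjacent vertices $z_1,z_2$.
After a translation, $z_1=v$ and $z_2=cuc^{-1}$ with $u,v\in V(\Gamma)$.
Let $\rho:G\to\langle\St(v)\rangle$ be the retraction that kills the generators outside $\St(v)$.
By (F1),
$$
z_2=\rho(z_2)=\rho(c)\rho(u)\rho(c)^{-1}.
$$
As $z_2\ne1$, we have $\rho(u)=u$, hence $\rho(c)\in C(z_1)\cap C(z_2)$.

Now if $H$ cut none of the sets $C(z')$ along the path,
they would all lie on the same side of $H$, and so would $a$ and $b$.
The last assertion follows from (i).
\end{proof}

\section{Skewered halfspaces}\label{sec:skew}

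\begin{definition}[skewer]
An element $g\in G$ \emph{skewers} a halfspace $H$ if $gH\subsetneq H$.
\end{definition}

Let $g\ne1$, and let $w$ be a shortest word representing a conjugate of $g$.
Write $g=cwc^{-1}$, and let $\ell$ be the length of $w$.
Let $(p_i)_{i\in\Z}$ be the path in $X$ that reads $\cdots www\cdots$ with $p_0=c$,
so that $gp_i=p_{i+\ell}$.
Denote by $H_i$ the halfspace that contains $p_i$ but not $p_{i-1}$.
Then $gH_i=H_{i+\ell}$.

\begin{lemma}\label{lem:axis}
If $i<j$ and the labels of $H_i$ and $H_j$ are equal or non-adjacent in $\Gamma$,
then $H_j\subsetneq H_i$.
In particular, $g$ skewers every $H_i$.
\end{lemma}

\begin{proof}
Suppose that a power of $w$ has a subword as in (F2).
Its first letter does not recur in it, so its length is at most $\ell$.
It therefore occurs in a cyclic permutation of $w$,
which can be shortened, against the choice of $w$.
Thus $(p_i)$ is a geodesic, and by (F3) we have $p_k\in H_i$ exactly when $k\ge i$.
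Now $p_j\in H_i\cap H_j$ and $p_{i-1}\notin H_i\cup H_j$,
so Lemma~\ref{lem:nest} applies.
The direction of the inclusion is given by $p_i\in H_i\setminus H_j$.
\end{proof}

\begin{lemma}\label{lem:skew}
Let $g$ skewer a halfspace $H$, and put $z_n=g^n\cdot\pi(H)$.
\begin{enumerate}
\item Each $a\in G$ lies in $g^iH\setminus g^{i+1}H$ for some $i\in\Z$.
\item If moreover $a\in C(x)$, then
$$
d(x,z_i)+d(x,z_{i+1})\le d(x,g\cdot x)+2 .
$$
Hence every vertex $x$ is within distance $\frac12d(x,g\cdot x)+1$ of some $z_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)\ \ The halfspaces $g^nH$ decrease strictly with $n$.
An element $p\in H\setminus gH$ belongs to $g^nH$ exactly when $n\le0$,
and only finitely many of the $g^nH$ separate $a$ from $p$.
So $a\in g^nH$ for $n\ll0$ and $a\notin g^nH$ for $n\gg0$.

\smallskip
(ii)\ \ The halfspace $g^{i+1}H$ separates $a\in C(x)$ from $ga\in C(g\cdot x)$.
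By Lemma~\ref{lem:cut}(ii),
$$
d(x,z_{i+1})+d(z_{i+1},g\cdot x)\le d(x,g\cdot x)+2 ,
$$
and the second term on the left equals $d(z_i,x)$.
\end{proof}

\begin{corollary}\label{cor:orbit}
Let $g\ne1$, and let $x,y$ be vertices of\/ $\Gamma^e$.
\begin{enumerate}
\item For some $n\in\Z$, we have
$d(g^n\cdot x,y)\le\frac12d(x,g\cdot x)+\frac12d(y,g\cdot y)+2$.
\item If $g$ fixes $y$, then $d(x,y)\le\frac12d(x,g\cdot x)+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:axis}, $g$ skewers some halfspace.
Lemma~\ref{lem:skew}(ii) gives vertices $z_p$ and $z_q$ close to $x$ and $y$ respectively,
and (i) holds with $n=q-p$.
If $g$ fixes $y$, then $d(g^n\cdot x,y)=d(x,y)$, which gives (ii).
\end{proof}

The next statement can also be read off from the centralizer theorem of~\cite{Ser89}.

\begin{corollary}\label{cor:cent}
The centralizer $Z(g)$ of a loxodromic element $g$ is infinite cyclic.
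\end{corollary}

\begin{proof}
Let $g$ skewer $H$, and let $\mathcal A$ be the set of all halfspaces
with label $\lambda(H)$ that $g$ skewers.
By Lemma~\ref{lem:skew}(i) with $a=1$,
each member of $\mathcal A$ contains $g^n$ and omits $g^{-n}$ for all large $n$.
So $\mathcal A$ is totally ordered by inclusion (Lemma~\ref{lem:nest}).
It has no greatest or least member, and only finitely many members lie between any two.
Hence $\mathcal A$ is ordered like $\Z$, and $Z(g)$ acts on it by translations.

An element acting trivially fixes all the vertices $g^n\cdot\pi(H)$.
These form an unbounded set, so the element is $1$ by Corollary~\ref{cor:orbit}(ii).
Thus $Z(g)$ embeds in $\Z$.
\end{proof}

\section{Asymptotic translation length}\label{sec:tl}

\begin{proposition}\label{pro:dich}
Let $g\ne1$. Then either $\tau(g)\ge1/m$,
or $g$ skewers a halfspace $H$ such that
the $\langle g\rangle$-orbit of $\pi(H)$ has diameter at most $2$.
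\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:axis}.
Both alternatives are invariant under conjugation, so we may take $c=1$.
Let $W$ be the set of generators occurring in $w$,
and let $S$ be the vertex set of a component of $\bar\Gamma[W]$.

Suppose first that $S\subset\St(u)$ for some $u\in V(\Gamma)$.
If $\lambda(H_i)\in S$, then $\pi(H_i)=p_i\cdot\lambda(H_i)$ lies in $\langle S\rangle$,
because $p_i\in\langle W\rangle$ and $W\setminus S$ commutes with $S$.
So $d(\pi(H_i),u)\le1$ for all such $i$, and the second alternative holds.

Suppose from now on that every $u\in V(\Gamma)$ is adjacent in $\bar\Gamma$ to a vertex of $S$.
For $v\in S$, let $B_j(v)$ be the ball of radius $j$ about $v$ in $\bar\Gamma[S]$.

\claim{1}
There is $v\in S$ such that $B_m(v)\not\subset\St(u)$ for all $u\in V(\Gamma)$.

\begin{proof}[Proof of Claim 1]
Extend a spanning tree of $\bar\Gamma[S]$ to a spanning tree $T$ of $\bar\Gamma$
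by attaching each vertex outside $S$ as a leaf.
Let $v$ be a middle vertex of a longest path in $T$.
Then $v$ is not a leaf, so $v\in S$,
and every vertex is within distance $\lfloor V/2\rfloor=m+1$ of $v$ in $T$.
If $u\ne v$, the vertex following $u$ on the path in $T$ from $u$ to $v$
lies in $B_m(v)\setminus\St(u)$.
If $u=v$, so does any neighbor of $v$ in $\bar\Gamma[S]$, since $m\ge1$.
\end{proof}

Let $H$ be one of the $H_i$ with label $v$.

\claim{2}
For each $j\ge0$ and $s\in B_j(v)$, some $H_k$ with label $s$ satisfies
$g^jH\subset H_k\subset H$.

\begin{proof}[Proof of Claim 2]
This is clear for $j=0$.
Let $H_k$ be as stated for $j$ and $s$.
It also serves for $j+1$ and $s$.
If $s'$ is adjacent to $s$ in $\bar\Gamma[S]$,
then by periodicity $\lambda(H_{k'})=s'$ for some $k<k'<k+\ell$.
By Lemma~\ref{lem:axis},
$$
g^{j+1}H\subset gH_k=H_{k+\ell}\subset H_{k'}\subset H_k\subset H .
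$$
The claim follows by induction on $j$.
\end{proof}

No set $C(z)$ is cut by two of the halfspaces $g^{mt}H$, $t\in\Z$.
For otherwise, after a translation, $C(z)$ meets both $G\setminus H$ and $g^mH$.
It is then cut by every halfspace between $g^mH$ and $H$.
Claim 2 and Lemma~\ref{lem:cut}(i) give $B_m(v)\subset\St(\lambda(z))$, contrary to Claim 1.

Take $a\in H\setminus gH$ and $x=a\cdot v$, so that $a\in C(x)$.
The $n$ halfspaces $g^{mt}H$ with $1\le t\le n$ separate $a$ from $g^{mn}a$.
By Lemma~\ref{lem:cut}(ii) and the previous paragraph,
a geodesic from $x$ to $g^{mn}\cdot x$ has at least $n$ vertices.
Letting $n\to\infty$, we obtain $\tau(g)\ge1/m$.
\end{proof}

Since a loxodromic element has no bounded orbit, Theorem B follows.

\begin{theorem}\label{thm:tl}
Every loxodromic $g\in A(\Gamma)$ satisfies $\tau(g)\ge1/m\ge2/(V-2)$.\qed
\end{theorem}

\section{Acylindricity of the action of $A(\Gamma)$ on $\Gamma^e$}\label{sec:acyl}

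\begin{theorem}\label{thm:main}
Let $r>0$, and let $x,y$ be vertices of\/ $\Gamma^e$ with $d(x,y)\ge 5r+7$.
Unless $\xi(x,y;r)=\{1\}$, there is a loxodromic $g\in A(\Gamma)$ for which
\begin{enumerate}
\item $\xi(x,y;r)\subset\{g^n:|n|\le k\}$ for some integer $1\le k\le mr$;
\item the $\langle g\rangle$-orbits of $x$ and $y$ are
at Hausdorff distance at most $r+2$.
\end{enumerate}
Thus the action is $(5r+7,\,2mr+1)$-acylindrical.
\end{theorem}

\begin{proof}
Write $\xi=\xi(x,y;r)$, which is closed under inversion, and fix $f\in\xi\setminus\{1\}$.

The element $f$ is loxodromic.
Otherwise it skewers a halfspace whose projection has an $\langle f\rangle$-orbit
of diameter at most $2$ (Proposition~\ref{pro:dich}).
Both $x$ and $y$ are within $\frac r2+1$ of that orbit (Lemma~\ref{lem:skew}(ii)),
which gives the contradiction $d(x,y)\le r+4$.

Choose $a\in C(x)$, $b\in C(y)$ and a halfspace $H$ skewered by $f$.
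By Lemma~\ref{lem:skew}(i), there are $i,j\in\Z$ with
$$
a\in f^iH\setminus f^{i+1}H,\qquad b\in f^jH\setminus f^{j+1}H .
$$
Interchanging $(x,a)$ and $(y,b)$ if necessary, we assume $i\le j$.
Call a halfspace $K$ \emph{$s$-deep} if
$$
a\notin K,\qquad b\in K,\qquad d(x,\pi(K))>s,\qquad d(y,\pi(K))>s .
$$

\claim{1}
There is a $(2r+2)$-deep halfspace.

\begin{proof}[Proof of Claim 1]
Put $z_n=f^n\cdot\pi(H)$.
By Lemma~\ref{lem:skew}(ii), each of $d(x,z_i)$, $d(y,z_j)$
and $d(z_n,z_{n+1})=d(z_i,z_{i+1})$ is at most $r+2$.
In particular, $d(x,z_j)\ge4r+5$.
So there is a least $n\ge i$ with $d(x,z_n)>2r+2$, and $i<n\le j$.
By minimality $d(x,z_n)\le3r+4$, hence $d(y,z_n)\ge2r+3$.
Finally, $f^nH$ contains $b$ but not $a$, because $i<n\le j$.
\end{proof}

\claim{2}
If $h\in\xi$ and $K$ is $s$-deep with $s\ge r+1$, then $hK$ is $(s-r)$-deep.

\begin{proof}[Proof of Claim 2]
We have $d(x,h^{-1}\cdot x)\le r$ and $d(x,\pi(K))>r+1$.
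So $K$ does not separate $a$ from $h^{-1}a$, by Lemma~\ref{lem:cut}(ii),
and therefore $a\notin hK$. Moreover,
$$
d(x,\pi(hK))\ge d(h\cdot x,h\cdot\pi(K))-r>s-r .
$$
In the same way, $b\in hK$ and $d(y,\pi(hK))>s-r$.
\end{proof}

\claim{3}
Every $h\in\xi$ commutes with $f$.

\begin{proof}[Proof of Claim 3]
Let $K$ be $(2r+2)$-deep.
By Lemma~\ref{lem:nest}, the halfspaces with label $\lambda(K)$
that contain $b$ but not $a$ form a finite chain
$$
K_1\supsetneq K_2\supsetneq\cdots\supsetneq K_t .
$$
A halfspace with this label that lies between two members of the chain is itself a member.
Since $G$ preserves labels and inclusions,
an element that sends $K_p,K_q$ to $K_{p'},K_{q'}$ must have $q'-p'=q-p$.
In other words, an element of $G$ adds the same integer to the index
of every member that it maps into the chain.
Let $\alpha$ and $\beta$ be these integers for $f$ and $h$.

By Claim 2, applied twice, the halfspaces $fK$, $hK$, $fhK$ and $hfK$ all belong to the chain.
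So if $K=K_p$, then
$$
fhK=K_{p+\alpha+\beta}=hfK .
$$
Thus the commutator $c=f^{-1}h^{-1}fh$ fixes $\pi(K)$.
It also satisfies $d(x,c\cdot x)\le4r$.
If $c\ne1$, then Corollary~\ref{cor:orbit}(ii) gives $d(x,\pi(K))\le2r+2$,
contrary to the choice of $K$.
\end{proof}

By Corollary~\ref{cor:cent}, $Z(f)=\langle g\rangle$ for some $g$,
and $g$ is loxodromic because its power $f$ is.
Claim 3 says that $\xi\subset\langle g\rangle$.
If $g^n\in\xi$, then Theorem~\ref{thm:tl} and \eqref{eq:tau} give
$$
|n|/m\le|n|\,\tau(g)\le d(x,g^n\cdot x)\le r .
$$
This proves (i), with $k$ the largest such $|n|$, and hence $|\xi|\le2mr+1$.

By Corollary~\ref{cor:orbit}(i), $d(f^n\cdot x,y)\le r+2$ for some $n$.
Since $f^n\in\langle g\rangle$, translating this inequality by the powers of $g$ proves (ii).
\end{proof}

\begin{remark}
As in~\cite{LL22}, we have taken $x$ and $y$ to be vertices.
The bound $2mr+1$ also holds for arbitrary points of the metric graph $\Gamma^e$
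with $d(x,y)\ge5r+13$.
Indeed, vertices $x',y'$ nearest to $x,y$ satisfy $d(x',y')\ge5(r+1)+7$,
so $\xi(x,y;r)\subset\xi(x',y';r+1)$ is trivial
or lies in $\langle g\rangle$ with $g$ loxodromic.
The inequality \eqref{eq:tau} is valid at every point $x$, and it bounds the exponents as before.
\end{remark}

\end{document}
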